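\documentclass{amsart}

\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\der}{\mathrm{d}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\ddb}{\partial\bar\partial}
\newcommand{\FT}{\mathrm{FT}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Non-K\"ahler SYZ without torus invariance]{Non-K\"ahler SYZ mirror symmetry without torus invariance}
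\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We remove the semi-flat hypothesis from the mirror theorem of Lau, Tseng and Yau. On dual torus bundles, the Fourier-Mukai transform takes every Type IIA $SU(n)$ structure polarized by the fibers to a Type IIB structure. Over a compact base the mirror can be chosen so that the Ramond-Ramond fluxes correspond, and in general such a mirror cannot be semi-flat. We also show that the conformal factor can be prescribed up to scale. This solves the form-type Calabi-Yau equation of Fu, Wang and Wu on every compact balanced manifold of dimension at least three.
\end{abstract}

\maketitle

\section{Introduction}

According to Strominger, Yau and Zaslow \cite{SYZ}, mirror Calabi-Yau manifolds are dual torus fibrations over a common base, related by a Fourier transform along the fibers. This is best understood for semi-flat structures, which are invariant under translation along the fibers \cite{LYZ}. Lau, Tseng and Yau \cite{LTY} carried the semi-flat picture over to the non-K\"ahler systems of Type II string theory with Ramond-Ramond (RR) flux \cite{TY}. A Type IIB system is a balanced metric on a complex manifold with a holomorphic volume form. A Type IIA system is a symplectic $SU(n)$ structure with a special real polarization, for which two components of the complex volume form are closed. They proved that the Fourier-Mukai transform exchanges semi-flat systems of the two types, together with their fluxes.

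This paper treats structures with no torus invariance. Let $X\to B$ be a Lagrangian torus bundle with a Lagrangian section, and let $\check X\to B$ be the dual complex manifold, of dimension $n\ge3$. Type IIA structures on $X$ are polarized by the fibers. Our main theorem is the following.

\begin{theorem}[See Theorem \ref{thm:main2}]\label{thm:main}
The Fourier-Mukai transform takes every Type IIA $SU(n)$ structure on $X$, semi-flat or not, to a Type IIB $SU(n)$ structure on $\check X$. Moreover $X$ carries a Type IIA structure if and only if $\check X$ carries a Type IIB structure. If $B$ is compact, every Type IIA structure has a Type IIB mirror whose flux corresponds to its own under the transform.
\end{theorem}

The transform integrates over the fibers, so it determines only the fiber average of a mirror. The flux is nonlinear in the structure. For this reason the semi-flat mirror can have the wrong flux (Section \ref{sec:ex}), and it has to be corrected by non-zero Fourier modes. We show that this can always be done exactly, and without changing the average.

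In the K\"ahler theory the structures are normalized by solving a Monge-Amp\`ere equation. Our second theorem does this for balanced metrics, and it needs no fibration.

\begin{theorem}[See Theorem \ref{thm:CY2}]\label{thm:CY}
Let $(M,\omega_0)$ be a compact Hermitian manifold of complex dimension $n\geq3$. For every smooth volume form $\Upsilon$ with $0<\Upsilon<\omega_0^n$ there are a Hermitian metric $\omega$ and a real $(n-2,n-2)$-form $\gamma$ such that
\[
\omega^{n-1}=\omega_0^{n-1}+\bi\ddb\gamma,\qquad \omega^n=\Upsilon .
\]
If $M=\check X$ and the data are semi-flat, then $\omega$ can be taken semi-flat.
\end{theorem}

Consequently, over a compact base, a single Type IIA or Type IIB structure gives rise to a semi-flat mirror pair with constant conformal factors.

The theory of \cite{LTY} was developed for solvmanifolds by Bedulli and Vannini \cite{BV}, and by Cavenaghi, Grama, Katzarkov and Martins \cite{CGKM}, who also treat branes and cohomology. Fei and Phong \cite{FP} studied the duality for geometric flows. The mirror correspondences in these works are all for torus-invariant structures.

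The equation in Theorem \ref{thm:CY} was posed by Fu, Wang and Wu \cite{FWW}, who solved it on tori. It was solved on K\"ahler manifolds by Tosatti and Weinkove \cite{TW}, and by George \cite{George} when there is a Hermitian metric $\chi$ with $\bi\ddb\chi^{n-2}\le0$. The analog for Gauduchon metrics is the theorem of Sz\'ekelyhidi, Tosatti and Weinkove \cite{STW}. To our knowledge the general balanced case was open. Like these authors we reduce to a scalar equation, and as in \cite{George} its zeroth-order term is the key. The new point is to let the background form oscillate.

Several other ideas are borrowed. Taking periods on the fibers follows Hitchin \cite{Hitchin}, and averaging of balanced metrics is used in \cite{FG}. The flux correction uses Nash's rank-one decomposition \cite{Nash}, the Mikado flows of Daneri and Sz\'ekelyhidi \cite{DS}, and underdetermined ellipticity as in \cite{FM}.

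The results have the following limits. The solutions we construct are not canonical. The statement on fluxes goes from Type IIA to Type IIB only, and $B$-field terms are omitted as in \cite{LTY}. Finally, we use the polarized definition of Type IIA in all dimensions. For $n=3$ it implies $\der\re\Omega=0$, but we make no claim about structures satisfying only that equation.

\section{The supersymmetric systems on dual torus bundles}

Let $B$ be a connected manifold of dimension $n\ge3$, with affine coordinates $r_i$ whose transitions lie in $SL(n,\Z)\ltimes\R^n$. Let $X$ and $\check X$ be the quotients of $T^*B$ and $TB$ by the lattices spanned by the $\der r_i$ and the $\partial/\partial r_i$. Their fiber coordinates are $\theta,\check\theta\in\R^n/\Z^n$. We fix
\[
\omega=\der\theta_i\wedge\der r_i \text{ on } X,\qquad
\check\Omega=\der z_1\wedge\dots\wedge\der z_n\text{ on }\check X,\qquad z=\check\theta+\bi r .
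\]
Repeated tensor indices are summed.

An $SU(n)$ structure is a pair $(\omega,\Omega)$, where $\Omega$ is a decomposable complex $n$-form defining an almost complex structure for which $\omega$ is a positive $(1,1)$-form. Its conformal factor $F$ is defined by $\Omega\wedge\bar\Omega=\bi^nF\omega^n/n!$. On $X$, let $\pi^{p,q}$ be the projection to forms with $p$ directions along the fibers and $q$ directions orthogonal to them.

\begin{defn}[{\cite[Section 2]{LTY}}]
A Type IIA structure on $X$ is an $SU(n)$ structure $(\omega,\Omega)$ such that $\Omega$ has constant phase on the fibers and
\[
\der(\pi^{n,0}\Omega)=0,\qquad \der(\pi^{1,n-1}\Omega)=0.
\]
A Type IIB structure on $\check X$ is an $SU(n)$ structure $(\check\omega,\check\Omega)$ with $\der\check\omega^{n-1}=0$. Their fluxes are
\[
\rho_A=-\bi\,\der\der^\Lambda\big(F(\pi^{n-1,1}\Omega+\pi^{0,n}\Omega)\big),\qquad
\rho_B=2\bi\,\ddb(\check F^{-1}\check\omega),
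\]
where $\der^\Lambda=\der\Lambda-\Lambda\der$ and $\Lambda$ is the dual Lefschetz operator.
\end{defn}

\subsection{Type IIA}
As $\pi^{n,0}\Omega$ is closed, the integral of $\Omega$ over a fiber is constant. We always multiply $\Omega$ by a constant so that this integral is $1$. Then
\begin{equation}\label{eq:Omega}
\Omega=f\bigwedge_{i}\big(\der\theta_i+(\beta_{ij}+\bi g_{ij})\der r_j\big),
\end{equation}
where $f>0$ has mean one on each fiber and $\beta,g$ are real. Compatibility with $\omega$ says that $\beta$ and $g$ are symmetric and $g>0$. All three may depend on $\theta$. Put
\begin{equation}\label{eq:VH}
V=f^2\det g,\qquad H=f(\det g)\,g^{-1},\qquad \kappa=Vfg=V^2H^{-1}.
\end{equation}
Then $|F|=2^nV$, and the sign of $F$ depends only on $n$.

The forms $\der\theta_i+\beta_{ij}\der r_j$ annihilate the orthogonal complement of the fibers. Write $\der r$ and $\der\theta$ for the coordinate $n$-forms, and $\iota_j$ for contraction with the $j$-th coordinate vector. Expanding \eqref{eq:Omega} gives
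\begin{align}
\pi^{1,n-1}\Omega&=\bi^{n-1}H^{ij}\,\der\theta_i\wedge\iota_j\der r+\cdots,\label{eq:top}\\
V\pi^{n-1,1}\Omega&=\bi\,\kappa_{ij}\,\der r_j\wedge\iota_i\der\theta+\cdots.\label{eq:bottom}
\end{align}
The dots are terms with more base directions, and they vanish if $\beta=0$.

\subsection{Type IIB}\label{sec:IIB}
The following notation applies in the charts of any complex $n$-fold. Put $\epsilon_{i\bar j}=\frac{\bi}{2}\der z_i\wedge\der\bar z_j$, and let $\mathrm{vol}$ be the coordinate volume form. We identify a real $(1,1)$-form with its matrix of coefficients in the $\epsilon_{i\bar j}$. We identify a real $(n-1,n-1)$-form $P$ with a Hermitian matrix, and a real $(n-2,n-2)$-form $S$ with a Hermitian form on $\bigwedge^2\C^n$, by
\[
P\wedge\epsilon_{i\bar j}=P^{i\bar j}\,\mathrm{vol},\qquad
S\wedge\epsilon_{i\bar j}\wedge\epsilon_{k\bar l}=S^{ik\bar j\bar l}\,\mathrm{vol}.
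\]
Then $P$ is closed if and only if $\partial_iP^{i\bar j}=0$. The operator $\cD=\frac\bi2\ddb$ becomes
\[
(\cD S)^{i\bar j}=\partial_k\partial_{\bar l}S^{ik\bar j\bar l}.
\]
For a covector $\zeta$ write $S(\zeta)^{i\bar j}=S^{ik\bar j\bar l}\zeta_k\bar\zeta_l$. For vectors $v,v'$ let $[v\wedge v']$ be the form $S=(v\wedge v')\otimes\overline{(v\wedge v')}$.

A Hermitian metric $\check\omega$ with matrix $\check g$ is equivalent to the positive form
\[
P=\check\omega^{n-1}/(n-1)!=(\det\check g)\,\check g^{-1}.
\]
We use $P$ to denote the metric as well. We also put
\[
S_P=\check\omega^{n-2}/(n-2)!=(\det\check g)\,(\check g^{i\bar j}\check g^{k\bar l}-\check g^{i\bar l}\check g^{k\bar j}),
\]
which is positive definite. On $\check X$ define
\[
\check V=\det\check g=(\det P)^{\frac1{n-1}},\qquad
\alpha(P)=\check V\check g=(\det P)^{\frac2{n-1}}P^{-1}.
\]
Then $|\check F|=2^n/\check V$, and $\rho_B$ is a constant multiple of $\ddb\alpha(P)$.

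Let $\cC$ be the cone of positive definite real symmetric tensors $P^{ij}(r)$ on $B$ with $\partial P^{ij}/\partial r_i=0$. An element of $\cC$ is a Type IIB structure. It also defines a Type IIA structure, by $f=1$, $\beta=0$ and $H=P$. These are the semi-flat mirror pairs of \cite[Theorem 5.1]{LTY}, and for them $V=\check V$ and $\kappa=\alpha(P)$.

\section{Fourier-Mukai transform of non-invariant forms}

For a tensor $\phi$ on $X$ or $\check X$, let $\av\phi$ be the invariant tensor obtained by averaging its coefficients over the fibers. This does not depend on the affine chart. Averaging commutes with $\der,\der^\Lambda,\partial$ and $\bar\partial$, because fiber translations preserve $\omega$ and the complex structure.

By \cite[Theorem 4.5]{LTY}, the Fourier-Mukai transform $\FT$ is an isomorphism between the invariant complex forms on $X$ and on $\check X$. It matches
\[
\der z_I\wedge\der\bar z_J\quad\text{with}\quad \pm\,\mathrm{sign}(I,I^c)\,\der\theta_{I^c}\wedge\der r_J,
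\]
where the first sign depends only on $n$ and $|I|$. It carries $\der$ and $\der^\Lambda$ to non-zero constant multiples of $\bar\partial$ and $\partial$. The transform is defined by integration over the fibers, so it extends to all forms by $\FT\phi=\FT\av\phi$. Let $\FT_k$ denote its $(k,k)$-component.

\begin{prop}
There are non-zero constants $c_1,c_2,c_3$, depending only on $n$, such that for all Type IIA and Type IIB structures
\[
\FT_{n-1}(\pi^{1,n-1}\Omega)=c_1\av H,\qquad
\FT_2\,\rho_A=c_2\,\ddb\av\kappa,\qquad
\av{\rho_B}=c_3\,\ddb\av{\alpha(P)}.
\]
\end{prop}

\begin{proof}
Up to constants, $\FT$ sends the displayed terms of \eqref{eq:top} and \eqref{eq:bottom} to the $(n-1,n-1)$-form $\av H$ and the $(1,1)$-form $\av\kappa$. The dotted terms go to forms of higher bidegree. The form $F\pi^{0,n}\Omega$ goes to an $(n,n)$-form, which $\ddb$ annihilates. It remains to commute $\der\der^\Lambda$ with $\FT$, and $\ddb$ with averaging.
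\end{proof}

The components in the proposition are those of lowest degree. They are the only ones when $\beta=0$, as in \cite{LTY}. The higher ones are $B$-field terms and depend on the choice of Lagrangian section, so we do not use them.

\begin{defn}
A Type IIB structure $P$ is a mirror of a Type IIA structure $\Omega$ if
\[
\FT_{n-1}(\pi^{1,n-1}\Omega)=c_1\av P,\quad\text{that is,}\quad \av H=\av P.
\]
Their fluxes correspond if $\FT_2\,\rho_A=(c_2/c_3)\av{\rho_B}$.
\end{defn}

Both conditions hold for the semi-flat pairs of \cite{LTY}.

\section{Balanced metrics with prescribed average flux}

In this section $B$ is compact. We prove that the averages of $P$ and $\alpha(P)$ can be prescribed independently.

\begin{theorem}\label{thm:flux}
Let $P_0\in\cC$, and let $\kappa_0$ be an invariant positive $(1,1)$-form on $\check X$. There is a balanced metric $P=P_0+\cD S$ on $\check X$ with $\av P=P_0$ and $\av{\alpha(P)}=\kappa_0$.
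\end{theorem}

Call a smooth real $(n-2,n-2)$-form $S$ \emph{admissible} if $\av S=0$. Adding $\cD S$ then preserves both closedness and the average.

We shall use Nash's decomposition. A positive definite matrix is an interior point of the cone generated by finitely many rank-one matrices. The coefficients of nearby matrices can be chosen positive and smooth. By a partition of unity, every positive Hermitian tensor on $B$ is therefore a finite sum
\begin{equation}\label{eq:Nash}
\sum_l a_l^2\,v_l\otimes\bar v_l .
\end{equation}
Here $a_l\ge0$ is smooth and compactly supported in an affine chart $U_l$ subordinate to any given cover, and $v_l\ne0$ is constant in that chart. For a real tensor the $v_l$ can be taken integral.

\begin{lemma}\label{lem:small}
There is an admissible $S$ such that $P_1=P_0+\cD S>0$ and $\av{\alpha(P_1)}<\kappa_0$.
\end{lemma}

\begin{proof}
Decompose $P_0$ as in \eqref{eq:Nash}, with integral $v_l$. In the chart $U_l$ choose a closed geodesic of $\R^n/\Z^n$ parallel to $v_l$. Two closed geodesics in general position are disjoint, since $n\ge3$, and only finitely many transition matrices occur over the supports of the $a_l$. So we can choose these geodesics to be disjoint in every fiber over $\operatorname{supp}a_l\cap\operatorname{supp}a_{l'}$, for all $l\neq l'$.

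Choose smooth functions $\psi_l(\check\theta)\ge0$ of mean one, constant along $v_l$, and supported in thin tubes around the geodesics. The tubes are still disjoint. Let $\Psi_l$ be the solution of $\frac14\Delta\Psi_l=\psi_l-1$ with mean zero, which is also constant along $v_l$. For a positive integer $N$ put
\[
S_N=N^{-2}\sum_{l,k}a_l^2\,\Psi_l(N\check\theta)\,[v_l\wedge e_k],
\]
where $e_k$ is the coordinate basis of $U_l$. This form is admissible, and
\[
\cD S_N=Y-P_0+O(N^{-1}),\qquad Y=\sum_la_l^2\,\psi_l(N\check\theta)\,v_l\otimes v_l .
\]
The tensor $Y\geq0$ has rank at most one everywhere and is bounded independently of $N$.

Relative to $P_0$, the tensor $\varepsilon P_0+(1-\varepsilon)Y$ has $n-1$ eigenvalues equal to $\varepsilon$ and one eigenvalue $\lambda\in[\varepsilon,C]$. Hence its image under $\alpha$ is at most $\lambda^{2/(n-1)}\varepsilon\,\alpha(P_0)$. Take $S=(1-\varepsilon)S_N$, with $\varepsilon$ small and then $N$ large.
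\end{proof}

A \emph{box} is a set $U\times D\subset\check X$, where $U$ is relatively compact in an affine chart and $D$ is a small ball in the fiber. A \emph{profile} is a smooth function $\psi$ on $\R/\Z$ with $\int\psi=0$ and $\int\psi^2=1$. There are profiles whose minimum is arbitrarily close to $0$.

\begin{lemma}\label{lem:wave}
Let $P>0$ be a metric on $\check X$, and let $u\ge0$ be smooth with compact support in a box. Let $\zeta$ be a constant complex covector with $\re\zeta\ne0$, and put $\phi=2\re(\zeta_kz_k)$ on the box. Let $\psi$ be a profile with $u|\zeta|_{\check g}^2\min\psi>-1$. Then for large $N$ there are admissible forms $S_N$, compactly supported in the box, such that $P+\cD S_N>0$,
\[
\cD S_N=u\,\psi(N\phi)\,S_P(\zeta)+O(N^{-1}),
\]
and, in $C^1(B)$,
\[
\av{\alpha(P+\cD S_N)}\longrightarrow\av{\alpha(P)}+\av{u^2P^{i\bar j}\zeta_i\bar\zeta_j}\,\zeta\otimes\bar\zeta .
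\]
\end{lemma}

\begin{proof}
Suppose $G(x,s,\varepsilon)$ is smooth, $1$-periodic in $s$, and compactly supported in the box in $x$. Expand it in a Fourier series in $s$. Since $\phi$ has non-zero derivative along the fibers, repeated integration by parts gives
\begin{equation}\label{eq:osc}
\av{G(x,N\phi,N^{-1})}=\Big\langle\int_0^1G(x,s,N^{-1})\,\der s\Big\rangle+O(N^{-m})
\end{equation}
in $C^k(B)$, for all $k$ and $m$.

Let $\Psi$ be periodic of mean zero with $\Psi''=\psi$, and put $S_N=N^{-2}u\Psi(N\phi)S_P$. This gives the stated formula for $\cD S_N$. The form $P+tS_P(\zeta)$ belongs to the metric $\check g+t\,\zeta\otimes\bar\zeta$. So it is positive when $t|\zeta|^2>-1$, and
\[
\alpha\big(P+tS_P(\zeta)\big)=(\det\check g)\,(1+t|\zeta|^2)\,(\check g+t\,\zeta\otimes\bar\zeta).
\]
This is quadratic in $t$, with leading coefficient $P^{i\bar j}\zeta_i\bar\zeta_j\,\zeta\otimes\bar\zeta$. The limit now follows from \eqref{eq:osc}, with $t=u\psi(s)$.

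To make $S_N$ admissible, subtract $\chi\av{S_N}$, where $\chi(\check\theta)$ is supported in $D$ and has mean one. By \eqref{eq:osc} this term is $O(N^{-m})$ in $C^k$ for all $k$ and $m$, so it affects neither conclusion.
\end{proof}

These two lemmas will solve the problem approximately. For an exact solution we need a nondegeneracy property of $\alpha$. Put $p=2/(n-1)$ and $\cV(P)=(\det P)^p$. Then $D\cV_P(\tau)=p\,\tau\cdot\alpha(P)$, where $\tau\cdot\alpha=\tau^{i\bar j}\alpha_{i\bar j}$.

\begin{lemma}\label{lem:alg}
Let $P>0$, let $\eta\ne0$ be a covector, and let $\tau\ne0$ be Hermitian. There are Hermitian matrices $b,c$ with $b^{i\bar j}\eta_i=0$ and $D^3\cV_P(\tau,b,c)\ne0$.
\end{lemma}

\begin{proof}
By a linear change we may assume that $P=I$ and that $\eta$ is a multiple of the first basis covector. The cubic part of $\cV(I+Y)$ is
\[
\tfrac p3\tr Y^3-\tfrac{p^2}2\tr Y\tr Y^2+\tfrac{p^3}6(\tr Y)^3 .
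\]
So $D^3\cV_I(\tau,b,\cdot)=0$ means that
\[
b\tau+\tau b-p(\tr b)\tau-p(\tr\tau)b+p\big(p\tr b\tr\tau-\tr b\tau\big)I=0.
\]
Suppose this holds for all $b$ with vanishing first row. Take $b=\diag(0,1,\dots,1)$, so that $p\tr b=2$. The off-diagonal block gives $\tau^{1\bar j}=0$ for $j>1$. The lower block gives $\tau^{1\bar1}=0$, and the upper left entry then gives $\tr\tau=0$. We may now take $b=\tau$. The upper left entry gives $\tr\tau^2=0$, a contradiction.
\end{proof}

Every $b$ with $b^{i\bar j}\eta_i=0$ has the form $S(\eta)$. Indeed $[v\wedge e](\eta)=v\otimes\bar v$ when $\eta(v)=0$ and $\eta(e)=1$.

\begin{lemma}\label{lem:corr}
Let $P_1$ be as in Lemma \ref{lem:small}. There exist an admissible $S$, a compact set $K\subset\check X$ containing no fiber, and $\varepsilon>0$ with the following properties. The form $P_2=P_1+\cD S$ is positive, and $\av{\alpha(P_2)}<\kappa_0$. For every smooth invariant real $(1,1)$-form $e$ with $\|e\|_{C^1}<\varepsilon$, there is an admissible $S'$ supported in $K$ such that
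\[
P_2+\cD S'>0,\qquad\av{\alpha(P_2+\cD S')}=\av{\alpha(P_2)}+e.
\]
\end{lemma}

\begin{proof}
Given $P_2$ and admissible forms $S_1,\dots,S_q$, define for small $w:B\to\R^q$
\[
\cG(w)=\Big\langle\alpha\Big(P_2+\cD\sum_jw_jS_j\Big)\Big\rangle-\av{\alpha(P_2)}.
\]
This is a nonlinear second-order differential operator on $B$. Let $\cL$ be its linearization at $0$. The principal symbol of the adjoint $\cL^*$ at a real covector $\eta$ is, up to a non-zero constant,
\begin{equation}\label{eq:symbol}
\tau\longmapsto\Big(\big\langle D^2\cV_{P_2}(\tau,S_j(\eta))\big\rangle\Big)_{j=1}^q .
\end{equation}
We arrange that both this symbol and $\cL^*$ are injective. All changes to $P_1$ will be so small in $C^0$ that $\av{\alpha(P_2)}<\kappa_0$. They take place in finitely many thin boxes with disjoint closures. The union $K$ of these closures will contain no fiber.

\emph{The symbol.} Choose finitely many charts $U_l$, open sets $U_l'\Subset U_l$, and constant covectors $\zeta_l$ on $U_l$ with $\re\zeta_l\neq0$. Choose them so that at each $r$, the $\zeta_l\otimes\bar\zeta_l$ with $r\in U'_l$ span the Hermitian matrices. The matrices $Z_l=S_{P_1}(\zeta_l)$ then span as well, because $Y\mapsto(\tr Y)I-Y$ is invertible.

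Consider the compact set of triples $(r,\eta,\tau)$ with $|\eta|=|\tau|=1$. By Lemma \ref{lem:alg}, for each triple there are $l$ and $b$ with $r\in U_l'$, $b^{i\bar j}\eta_i=0$ and
\[
D^3\cV_{P_1}(\tau,b,Z_l)\ne0
\]
at the point $(r,0)$. By compactness this remains true with $(r,0)$ replaced by $(r,\vartheta_l)$, for all sufficiently small constants $\vartheta_l$. Choose the $\vartheta_l$ generically, so that the sections $\overline U_l\times\{\vartheta_l\}$ are disjoint, and enclose them in thin disjoint boxes $U_l\times D_l$.

Apply Lemma \ref{lem:wave} in each box, with a fixed profile $\psi$ and a small $u_l$ that is positive on $U'_l\times\{\vartheta_l\}$. Call the result $P_2$. At $(r,\vartheta_l)$, the function $t\mapsto D^2\cV_{P_1+tZ_l}(\tau,b)$ is non-constant on the range of $u_l\psi$. By compactness, $l$ and a unit $b$ can be chosen for each triple so that its oscillation has a uniform positive lower bound. On $\{r\}\times D_l$, the tensor $P_2$ comes within $O(N^{-1})$ of each of these values $P_1+tZ_l$. So for large $N$, every triple has $l$ and $b$ such that $D^2\cV_{P_2}(\tau,b)$ is non-constant on $\{r\}\times D_l$.

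Hence this function has non-zero integral against some $\chi\in C_c^\infty(D_l)$ of mean zero. Write $b=S_b(\eta)$, and multiply $\chi S_b$ by a cutoff on $B$ equal to $1$ near $r$. We obtain an admissible form whose entry in \eqref{eq:symbol} is non-zero at this triple, and so at nearby triples. Finitely many such forms $S_j$ make \eqref{eq:symbol} injective everywhere.

\emph{The kernel.} Now $\cL\cL^*$ is elliptic, so $\ker\cL^*$ is finite-dimensional and consists of smooth sections. Suppose $0\ne\tau\in\ker\cL^*$. Choose $\zeta$ with $\re\zeta\ne0$, and a thin box disjoint from $K$ over which $\tau\cdot(\zeta\otimes\bar\zeta)$ has a strict sign. Lemma \ref{lem:wave} gives an admissible $S$ supported in this box, with $\cD S$ small, such that
\[
t\longmapsto\int_B\tau\cdot\av{\alpha(P_2+t\cD S)}\,\der r
\]
is non-constant on $[0,1]$. Choose $t$ where its derivative is non-zero. Replace $P_2$ by $P_2+t\cD S$, add $S_{q+1}=S$ to the list, and add the closed box to $K$.

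The first $q$ components of $\cL^*$ are unchanged, because the supports are disjoint. The last component does not annihilate $\tau$, as one sees by pairing with $w_{q+1}=1$. So the dimension of the kernel drops, and after finitely many steps $\cL^*$ is injective.

\emph{Conclusion.} The formally self-adjoint elliptic operator $\cL\cL^*:C^{4,1/2}\to C^{0,1/2}$ is now invertible. By the inverse function theorem, $\cG(\cL^*v)=e$ has a small solution $v$ for every $e$ that is small in $C^1$. This system is elliptic at small $v$, so $v$ is smooth when $e$ is. Take $S'=\sum_j(\cL^*v)_jS_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flux}]
Take $P_2$, $K$ and $\varepsilon$ from Lemma \ref{lem:corr}. By \eqref{eq:Nash} write
\[
\kappa_0-\av{\alpha(P_2)}=\sum_la_l^2\,\zeta_l\otimes\bar\zeta_l ,
\]
with the charts $U_l$ so small that there are boxes $U_l\times D_l$ disjoint from $K$. Multiplying $\zeta_l$ by $\bi$ if necessary, we have $\re\zeta_l\ne0$.

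Apply Lemma \ref{lem:wave} for each $l$ in turn. If $P$ is the metric obtained so far, use $\zeta=\zeta_l$ and
\[
u=a_l\,\chi\,\av{\chi^2P^{i\bar j}\zeta_i\bar\zeta_j}^{-1/2},
\]
where $\chi\in C_c^\infty(D_l)$ is non-negative and not identically zero. Use a profile whose minimum is close enough to $0$. In the limit this adds $a_l^2\zeta_l\otimes\bar\zeta_l$ to $\av{\alpha(P)}$.

Taking each $N$ large, we obtain a metric $P_3$, equal to $P_2$ near $K$, such that $e=\kappa_0-\av{\alpha(P_3)}$ has $\|e\|_{C^1}<\varepsilon$. Let $S'$ be given by Lemma \ref{lem:corr}. Since $S'$ is supported in $K$, the form $P=P_3+\cD S'$ is positive, and $\av{\alpha(P)}=\av{\alpha(P_3)}+e=\kappa_0$. Every modification was admissible, so $P$ is closed and $\av P=P_0$.
\end{proof}

\section{SYZ between type-A and type-B systems without torus invariance}

\begin{theorem}[Detailed version of Theorem \ref{thm:main}]\label{thm:main2}
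Let $n\ge3$.
\begin{enumerate}
\item Every Type IIA structure $\Omega$ on $X$ has $\av H\in\cC$. So it has a unique semi-flat Type IIB mirror. Every Type IIB structure $P$ on $\check X$ has $\re\av P\in\cC$. Thus $X$ carries a Type IIA structure if and only if $\check X$ carries a Type IIB structure.
\item The conformal factors of $\Omega$ and its semi-flat mirror satisfy
\[
\check V^{\,n-1}=\big\langle f\,(V/f)^{n-1}\big\rangle\ \ge\ \av V^{n-1},
\]
with equality if and only if $V/f$ is constant on the fiber.
\item If $B$ is compact, every Type IIA structure has a Type IIB mirror such that the fluxes correspond.
\item For any $B$, the flux of the semi-flat mirror corresponds to that of $\Omega$ if $\Omega$ is invariant, or if $n=3$ and $f=1$. For every $n\ge3$ there are examples over a compact base in which it does not.
\end{enumerate}
\end{theorem}

For semi-flat $\Omega$, part (2) is the relation $F\check F=2^{2n}$ of \cite[Theorem 5.1]{LTY}. Parts (1), (2) and (4) then recover that theorem.

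\begin{proof}
The average of the closed form \eqref{eq:top} is closed. It equals
\[
\bi^{n-1}\av{H^{ij}}\,\der\theta_i\wedge\iota_j\der r
\]
plus an $n$-form on $B$. Hence $\partial\av{H^{ij}}/\partial r_j=0$. Since $H$ is symmetric and positive at every point, $\av H\in\cC$. An invariant mirror must equal $\av H$, which gives uniqueness.

Conversely, averaging $\partial_iP^{i\bar j}=0$ gives $\partial\av{P^{i\bar j}}/\partial r_i=0$. The real part of the positive Hermitian tensor $\av P$ therefore lies in $\cC$, and it defines a Type IIA structure. This proves (1).

The terms with two fiber directions in $\der(\pi^{1,n-1}\Omega)=0$ say that each one-form $H^{ij}\der\theta_i$ is closed on every fiber. The average of a closed form on a torus represents its cohomology class. So averaging commutes with wedge products of these one-forms, and hence with taking minors of $H$. In particular
\[
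\check V^{\,n-1}=\det\av H=\av{\det H}=\big\langle f\,(V/f)^{n-1}\big\rangle ,
\]
where the last equality follows from \eqref{eq:VH}. Jensen's inequality for the probability measure $f\,\der\theta$ gives (2).

For (3), apply Theorem \ref{thm:flux} with $P_0=\av H$ and $\kappa_0=\av\kappa$, which is positive. The resulting balanced metric has $\av P=\av H$ and $\av{\alpha(P)}=\av\kappa$. It is therefore a mirror, and the fluxes correspond.

If $\Omega$ is invariant, then $f=1$ and $\kappa=\alpha(H)$. If $n=3$ and $f=1$, then $\kappa=\alpha(H)$ is the cofactor matrix of $H$, and minors commute with averaging. In both cases $\av\kappa=\alpha(\av H)$. The examples in (4) are given in Section \ref{sec:torus}.
\end{proof}

\section{Prescribing the conformal factor}

We treat two cases together. In the complex case, $M$ is a compact complex manifold and $\K=\C$. In the real case, $M=B$ is compact and $\K=\R$. The tensors $P,S$ are then real and depend only on $r$, so that $\partial_k\partial_{\bar l}=\frac14\partial^2/\partial r_k\partial r_l$. Charts are affine, and ``unitary'' means orthogonal. Under linear changes of $r$ the tensors transform as forms on $\check X$. In neither case is $P$ assumed closed.

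\begin{theorem}[Detailed version of Theorem \ref{thm:CY}]\label{thm:CY2}
Let $n\geq3$, let $P_0>0$, and let $s>0$ be a smooth function on $M$. There is a smooth $S$ such that
\[
P_0+\cD S>0,\qquad\det(P_0+\cD S)=e^{-s}\det P_0 .
\]
\end{theorem}

Theorem \ref{thm:CY} is the case $s=(n-1)\log(\omega_0^n/\Upsilon)$. To prove Theorem \ref{thm:CY2}, apply the following proposition $m$ times with the function $s/m$, where $m\geq\sup s/\delta$.

\begin{prop}\label{prop:step}
There is $\delta>0$, depending only on $n\ge3$, such that Theorem \ref{thm:CY2} holds whenever $s\le\delta$.
\end{prop}

\begin{proof}
Write $P=P_0$. We use the inequality
\begin{equation}\label{eq:logdet}
\log\det Y\le\tr(Y-I)
\end{equation}
for matrices with positive eigenvalues. For Hermitian $Y$, equality holds only when $Y=I$.

\emph{Step 1: an oscillating background.} Let $\varphi\ne0$ be a smooth real function with compact support in the unit ball of $\K^n$. Put $\Delta_k=\partial_1\partial_{\bar1}+\partial_k\partial_{\bar k}$ for $k=2,3$, and
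\[
\sigma=(\Delta_3\varphi)\,[e_1\wedge e_2]-(\Delta_2\varphi)\,[e_1\wedge e_3].
\]
Since $\tr\cD(u[e_1\wedge e_k])=\Delta_ku$, we have $\tr\cD\sigma=0$. On the other hand, $(\cD\sigma)^{2\bar2}=\partial_1\partial_{\bar1}\Delta_3\varphi$ is not identically zero, because $\varphi$ has compact support. Scale $\varphi$ so that $-\frac12S_I\le\sigma\le\frac12S_I$, and fix it.

A \emph{model} is a form $S_\infty$ on $\K^n$ obtained by adding to $S_I$ images of $\sigma$ under unitary motions. We require the centers to be at mutual distance at least $3$, and at least one center to lie within distance $5$ of the origin. The models form a compact set in $C^\infty_{\rm loc}$, and each satisfies
\begin{equation}\label{eq:model}
S_\infty\ge\tfrac12S_I,\qquad\tr\cD S_\infty=0,\qquad\cD S_\infty\not\equiv0.
\end{equation}

At each point of $M$ choose coordinates $z$ centered there, with $P=I$ at the center. We obtain them by affine changes from finitely many fixed charts. For small $h>0$, take a maximal $4h$-separated subset of $M$ for the metric of $P$. Let $z^{(a)}$ be the coordinates at its points, and put
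\[
S_h=S_P+\sum_a\sigma(z^{(a)}/h),\qquad Ew=h^2\,\cD(wS_h)
\]
for real functions $w$.

About any point, use the rescaled coordinate $y=z/h$, and regard the $z$-components of tensors as functions of $y$. Then $Ew=\cD_y(wS_h)$. On any fixed ball in $y$, uniformly in the center, the following holds as $h\to0$ in every $C^k$ norm. The tensor $P$ tends to $I$, the form $S_h$ approaches the set of models, and the transitions between rescaled charts approach unitary motions.

Let $\|\cdot\|_k$ be the supremum of the $C^{k,1/2}$ norms on the unit balls of the rescaled charts. From now on $h$ is sufficiently small in terms of $(M,P,s)$, while the constants $C,\varepsilon$ depend only on $n$. We may assume $\|s\|_0\le2\sup s$.

The operator $Lw=\tr(P^{-1}Ew)$ is uniformly elliptic in the rescaled charts, with uniformly bounded $C^1$ coefficients. By \eqref{eq:model}, $L1\to0$ uniformly as $h\to0$. Define
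\[
\Phi(w)=\log\det P-\log\det(P+Ew),
\]
and consider the equations
\begin{equation}\label{eq:path}
\Phi(w)+(1-t)w=ts,\qquad0\le t\le1 .
\end{equation}
A smooth solution at $t=1$ proves the proposition, with $S=h^2wS_h$.

\emph{Step 2: the a priori estimate.} If $\|w\|_2\le\varepsilon$ and $\varepsilon$ is small, then $P+Ew\ge\frac12P$ and $\|\Phi(w)+Lw\|_0\le C\|w\|_2^2$. Apply the interior Schauder estimate to $L-(1-t)$ and absorb the quadratic term. We can thus fix $\varepsilon$ so that every solution of \eqref{eq:path} with $\|w\|_2\le\varepsilon$ satisfies
\begin{equation}\label{eq:schauder}
\|w\|_2\le C(\sup|w|+\sup s).
\end{equation}

We claim that there is $\delta=\delta(n)>0$ with the following property. If $s\le\delta$ and $h$ is sufficiently small, then \eqref{eq:path} has no solution with $w\geq0$ and $\|w\|_2=\varepsilon$.

If not, there are data $(M_j,P_j,s_j)$ with $s_j\le1/j$ that admit such solutions for arbitrarily small $h$. Choose $h_j$ so small that the approximations of Step 1 hold to within $1/j$ in $C^4$ on balls of radius $j$. Let $(t_j,w_j)$ be the solution, and center the chart at a maximum point of $w_j$.

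Along a subsequence, $t_j\to t$, the forms $S_{h_j}$ converge to a model $S_\infty$, and $w_j\to w$ in $C^2_{\rm loc}(\K^n)$. By \eqref{eq:schauder}, the limit $w\geq0$ attains a maximum $\mu\ge\varepsilon/C$ at the origin. By \eqref{eq:logdet} and the limit of \eqref{eq:path},
\begin{equation}\label{eq:limit}
\tr\cD(wS_\infty)\ \ge\ \log\det\big(I+\cD(wS_\infty)\big)=(1-t)w\ \ge\ 0 .
\end{equation}
The operator $w\mapsto\tr\cD(wS_\infty)$ is elliptic, and by \eqref{eq:model} it has no zeroth-order term. The strong maximum principle \cite[Theorem 3.5]{GT} gives $w\equiv\mu$. The left side of \eqref{eq:limit} is then zero, so equality holds in \eqref{eq:logdet}. Hence $\mu\,\cD S_\infty\equiv0$, contradicting \eqref{eq:model}. This proves the claim.

\emph{Step 3: the continuity method.} Assume $s\le\delta$ and fix a small $h$. Let $T$ be the set of $t\in(0,1]$ for which \eqref{eq:path} has a $C^{2,1/2}$ solution with $w>0$ and $\|w\|_2<\varepsilon$.

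The set $T$ is non-empty. At $t=0$ we have the solution $w=0$, with linearization $1-L$. Since $L1<1$, this operator is invertible, and $(1-L)^{-1}s>0$ by the maximum principle. The implicit function theorem gives solutions $w=t(1-L)^{-1}s+o(t)$, which are positive for small $t>0$.

The set $T$ is open. Let $w$ be a solution at $t\in T$. Minus the linearization is
\[
L_wv=\tr\big((P+Ew)^{-1}Ev\big)-(1-t)v .
\]
Put $Y=(P+Ew)^{-1}P$, so that $\log\det Y=\Phi(w)$. By \eqref{eq:logdet},
\[
L_ww=\tr(I-Y)-(1-t)w\le-\Phi(w)-(1-t)w=-ts<0.
\]
As $w>0$, the operator $v\mapsto L_w(wv)$ is elliptic with negative zeroth-order coefficient. It is therefore invertible, and so is $L_w$.

The set $T$ is closed in $(0,1]$. If $t_j\in T$ and $t_j\to t>0$, a subsequence of the solutions converges in $C^2$ to a solution with $w\geq0$ and $\|w\|_2\le\varepsilon$. By Step 2, $\|w\|_2<\varepsilon$. Suppose $w$ vanishes at some point. There $\der w=0$ and the Hessian of $w$ is non-negative, so
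\[
(Ew)^{i\bar j}=h^2\,S_h^{ik\bar j\bar l}\,\partial_k\partial_{\bar l}w\ge0 .
\]
This gives $\Phi(w)\le0$ at that point, whereas \eqref{eq:path} gives $\Phi(w)=ts>0$. Hence $w>0$.

Thus $1\in T$. The solution is smooth by elliptic regularity.
\end{proof}

\begin{cor}
Let $B$ be compact, and suppose that $X$ carries a Type IIA structure or that $\check X$ carries a Type IIB structure. Let $P_0\in\cC$ be its average $\av H$ or $\re\av P$, and let $v>0$ be a smooth function on $B$. For every sufficiently small $c>0$ there is a semi-flat mirror pair in the Bott-Chern class of $P_0$ with $V=\check V=cv$. In particular, both conformal factors can be made constant.
\end{cor}

\begin{proof}
Apply the real case of Theorem \ref{thm:CY2} with $e^{-s}\det P_0=(cv)^{n-1}$. The result lies in $\cC$.
\end{proof}

\begin{cor}
Let $(M,\omega_0)$ be a compact balanced manifold of dimension $n\ge3$.
\begin{enumerate}
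\item Every real representative of the first Bott-Chern class is the Chern-Ricci form of a balanced metric $\omega$ with $[\omega^{n-1}]=[\omega_0^{n-1}]$ in Bott-Chern cohomology.
\item If $M$ is connected and $\omega_0$ is K\"ahler, a smooth volume form $\Upsilon>0$ equals $\omega^n$ for a balanced metric in this class if and only if $\int\Upsilon\le\int\omega_0^n$.
\end{enumerate}
\end{cor}

Here the first Bott-Chern class is normalized to be the class of the Chern-Ricci forms.

\begin{proof}
For (1), the given form is the Ricci form of some volume form. Apply Theorem \ref{thm:CY} to a small multiple of that volume form.

For (2), Yau's theorem \cite{Yau} gives a K\"ahler metric $\omega_1\in[\omega_0]$ with $\omega_1^n=\lambda\Upsilon$, where $\lambda=\int\omega_0^n/\int\Upsilon$. If $\lambda=1$ we take $\omega=\omega_1$. If $\lambda>1$ we apply Theorem \ref{thm:CY} to $\omega_1$.

The converse is the argument of \cite{FWW}. If $\omega^n=\Upsilon$, the arithmetic-geometric mean inequality gives $\omega^{n-1}\wedge\omega_1\ge\lambda^{-(n-1)/n}\omega_1^n$. The left side has integral $\int\omega_1^n$, so $\lambda\ge1$.
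\end{proof}

Part (2) shows that an upper bound on $\Upsilon$ is necessary in Theorem \ref{thm:CY}. The theorem fails for $n=2$, since the volume of a K\"ahler class is fixed.

\section{Tori and nilmanifolds}\label{sec:ex}

\subsection{A structure whose semi-flat mirror has the wrong flux}\label{sec:torus}
Let $B=\R^n/\Z^n$ with $n\geq3$. For small $\varepsilon>0$, define $\Omega$ by \eqref{eq:Omega} with $\beta=0$ and
\[
f=1+\tfrac12\cos2\pi\theta_1,\qquad
H=\diag\big(1+\varepsilon\sin2\pi r_2\cos2\pi\theta_1,\,1,\dots,1\big).
\]
These data determine $g$ through \eqref{eq:VH}. The forms $f\,\der\theta$ and $H^{ij}\der\theta_i\wedge\iota_j\der r$ are closed, so $\Omega$ is a Type IIA structure. Since $\av H=I$, its semi-flat mirror is the flat metric, which has zero flux.

However, $\av\kappa$ is diagonal and depends only on $r_2$. With $p=2/(n-1)$,
\[
\av{\kappa_{33}}=\big\langle(f^{n-2}H^{11})^{p}\big\rangle
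=\av{f^{p(n-2)}}+\varepsilon p\,\av{f^{p(n-2)}\cos2\pi\theta_1}\sin2\pi r_2+O(\varepsilon^2).
\]
The coefficient of $\sin 2\pi r_2$ is positive, so this periodic function is non-constant. Its second derivative is a constant multiple of the coefficient of $\epsilon_{2\bar2}\wedge\epsilon_{3\bar3}$ in $\ddb\av\kappa$. Thus $\FT_2\,\rho_A\ne0$.

This completes the proof of Theorem \ref{thm:main2}(4). By part (3), $\Omega$ does have a mirror with the correct flux, and no such mirror is torus-invariant.

\subsection{An obstruction}
Let $B$ be the quotient of $\R^n$ by the unit translations in $r_2,\dots,r_n$ and the map
\[
(r_1,r_2,r_3,\dots,r_n)\mapsto(r_1+1,\,r_2+r_1,\,r_3,\dots,r_n).
\]
Then $X$ is the product of the Kodaira-Thurston nilmanifold with a torus. The one-form $\xi=\der r_2-r_1\der r_1$ descends to $B$. For $P\in\cC$, integration by parts would give
\[
0=\int_BP^{ij}\,\frac{\partial\xi_j}{\partial r_i}\,\der r=-\int_BP^{11}\,\der r<0 .
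\]
So $\cC$ is empty. By Theorem \ref{thm:main2}(1), $X$ carries no Type IIA structure polarized by these fibers, invariant or not.

\end{document}
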